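\documentclass{amsart}
\usepackage{amssymb}

\def\C{\mathbf{C}}
\def\K{\mathcal{K}}
\def\V{\mathcal{V}}
\def\p{\partial}
\def\sp#1{\langle #1\rangle}
\def\tr{\mathop{\rm tr}\nolimits}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Superintegrability without separation of variables]{Second order superintegrable systems without separation of variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In dimensions two and three, every non-degenerate second order superintegrable system on a conformally flat space can be solved by separation of variables. We show that this fails in every dimension $n\geq4$, already on flat space. To each cubic form in isotropic variables we attach a non-degenerate system, with explicit integrals, and we prove that it separates if and only if the form is a sum of cubes of independent linear forms. In dimension four, we obtain a cubic potential which has seven functionally independent quadratic integrals and whose Hamilton--Jacobi equation separates in no coordinate system, orthogonal or not.
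\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Since the work of C. Jacobi, the basic method for integrating a natural Hamiltonian
\begin{equation}\label{ham}
H=\frac12\sum_{i,j=1}^n g^{ij}(q)\,p_ip_j+V(q)
\end{equation}
has been to separate the variables in its Hamilton--Jacobi equation. One says that $H$, or the potential $V$, \emph{separates} in the local coordinates $q^1,\dots,q^n$ of the configuration space if this equation has a complete solution of the form $\sum_iS_i(q^i;c_1,\dots,c_n)$. The results of P. St\"ackel and T. Levi-Civita \cite{LC} show that such coordinates produce $n$ integrals of degree at most two in the momenta.

Some Hamiltonians, like those of the oscillator and of the Kepler problem, have $2n-1$ functionally independent integrals of this kind, which is the largest possible number. They are called \emph{second order superintegrable}. From the first classifications \cite{FMSUW,Evans} on, they have been found and solved by means of their separating coordinates; see \cite{MPW} for a survey.

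\smallskip

The general theory deals with families of potentials, and we follow it in working over~$\C$. A \emph{non-degenerate second order superintegrable system} consists of a space $\K$ of Killing tensors of rank two, containing the metric, and of a space $\V$ of potentials, such that:
\begin{enumerate}
\item[$\bullet$] at a generic point, evaluation is injective on $\K$, and $V\mapsto(V,dV,\Delta V)$ is an isomorphism from $\V$ to $\C^{n+2}$;
\item[$\bullet$] for every $V\in\V$, each $K\in\K$ is the leading part of an integral $K(p,p)+W(q)$ of the Hamiltonian (\ref{ham});
\item[$\bullet$] for generic $V\in\V$, there are $2n-1$ functionally independent functions among these integrals.
\end{enumerate}
The system is \emph{abundant} if $\dim\K=n(n+1)/2$. It is \emph{separable} if there is a coordinate system in which all $V\in\V$ separate.

E. Kalnins, J. Kress and W. Miller proved that every non-degenerate system is separable, and even in several ways, in dimension two \cite{KKM1} and on conformally flat spaces of dimension three \cite{KKM4}. A structure theory in arbitrary dimension was developed by J. Kress, K. Sch\"obel and A. Vollmer \cite{KSV}, but it does not yield separability. The relation between quadratic superintegrability and separation of variables is one of the topics of the recent problem list \cite{BKMpb}. Non-separable superintegrable potentials are known if integrals of higher order are allowed \cite{PW}. For quadratic integrals, the following questions have, to our knowledge, remained open:
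\begin{enumerate}
\item[$(Q_1)$] Systems: Is every non-degenerate second order superintegrable system of dimension $n\geq4$ separable, at least when it is abundant and the metric is flat?
\item[$(Q_2)$] Potentials: Does every second order superintegrable potential on a flat space separate in some coordinates, which may be non-orthogonal and may depend on the potential?
\end{enumerate}

We answer both questions in the negative, by deforming the isotropic oscillator. Let $E$ be a complex vector space of dimension $n$, with a non-degenerate symmetric bilinear form $\sp{\cdot\,,\cdot}$. We call a cubic form $F$ on $E$ \emph{null} if its gradient takes values in a totally isotropic subspace. The answer to $(Q_1)$ is contained in the following proposition (see Propositions \ref{integrals} and \ref{criterion} and Corollary \ref{systems}).

\begin{prp}\label{intro1}
Let $F$ be a null cubic form on $E$, where $n\geq2$. Let $\V_F$ be the space spanned by
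$$
V_F:=\tfrac12\sp{x,x}+F(x),
$$
its first partial derivatives and the constants.
\begin{enumerate}
\item[(a)] $\V_F$ is the space of potentials of an abundant non-degenerate second order superintegrable system.
\item[(b)] This system is separable if and only if $F=\ell_1^3+\cdots+\ell_k^3$, with $k\geq0$ and with linearly independent linear forms $\ell_1,\dots,\ell_k$.
\end{enumerate}
In particular, non-separable abundant systems exist on the flat space of every dimension $n\geq4$.
\end{prp}

By \cite{KKM1,KKM4}, the bound $n\geq4$ is optimal. In dimension four we prove a stronger statement, which answers $(Q_2)$ (see Proposition \ref{dimfour}).

\begin{prp}\label{intro2}
The Hamiltonian
\begin{equation}\label{example}
H=p_1p_3+p_2p_4+x_1x_3+x_2x_4+x_1^2x_2
\end{equation}
has seven functionally independent polynomial integrals which are quadratic in the momenta. It separates in no coordinate system, orthogonal or not, on any open subset of $\C^4$.
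\end{prp}

For $n=2$ and $F\neq0$, the space $\V_F$ is the system E10 of \cite{KKPM}. In general, these systems fit into the correspondence between flat abundant systems and commutative associative products found by Vollmer \cite{Vo}, building on \cite{KSV}. We verify part (a) of Proposition \ref{intro1} directly, with a closed formula for the integrals. The new results are the statements about separation.

Section \ref{sec:conditions} gives necessary conditions for separation on a flat space. In Section \ref{sec:cubic}, we construct the integrals and apply these conditions to $V_F$.

\section{Conditions for separation on a flat space}\label{sec:conditions}

\subsection{Preliminaries}

All functions are holomorphic, and we shrink their domains whenever this is convenient. Write $\p_i=\p/\p q^i$ and $\p^i=\p/\p p_i$. By the criterion of Levi-Civita \cite{LC}, $H$ separates in the coordinates $q$ if and only if, for all $i\neq j$,
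\begin{equation}\label{LCeq}
\p^iH\,\p^jH\,\p_i\p_jH+\p_iH\,\p_jH\,\p^i\p^jH
=\p^iH\,\p_jH\,\p_i\p^jH+\p_iH\,\p^jH\,\p^i\p_jH .
\end{equation}
This is a polynomial identity in $p$. Its value at $p=0$ is
\begin{equation}\label{LCzero}
g^{ij}\,\p_iV\,\p_jV=0\qquad(i\neq j,\hbox{ no summation}).
\end{equation}

Suppose that the coordinates are orthogonal, so that $H=\frac12\sum_i\varphi^ip_i^2+V$ with $\varphi^i=1/g_{ii}$. For $j\neq k$, put
\begin{equation}\label{Djk}
a_{jk}:=-\p_k\log\varphi^j,\qquad
D_{jk}f:=\p_j\p_kf+a_{jk}\,\p_jf+a_{kj}\,\p_kf .
\end{equation}
Then (\ref{LCeq}) says that all the $D_{jk}$ annihilate $\varphi^1,\dots,\varphi^n$ and $V$. A \emph{St\"ackel matrix} is an invertible matrix whose $i$-th row depends only on $q^i$. If $(\varphi^i)$ is a row, without zero entries, of the inverse of such a matrix, then $\sum_i\varphi^i(\frac12p_i^2+f_i(q^i))$ separates for all functions $f_i$. Hence
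\begin{equation}\label{multiplier}
D_{jk}\Bigl(\sum_i\varphi^if_i(q^i)\Bigr)=0 .
\end{equation}

For non-orthogonal coordinates we use the classical normal form of S. Benenti and of Kalnins and Miller \cite{Be1,KM,Be2}. It is needed only in Paragraph \ref{par:four}.

\begin{prp}\label{normalform}
If the Hamiltonian \emph{(\ref{ham})} separates in some coordinates, then there are an integer $0\leq m\leq n$ and coordinates $q^1,\dots,q^n$ in which
$$
H=\sum_{a=1}^m\varphi^a\,\bigl(T_a+Q_a+U_a(q^a)\bigr).
$$
Here $(\varphi^a)$ is a row, without zero entries, of the inverse of a St\"ackel matrix in $q^1,\dots,q^m$, and for each $a$,
$$
\hbox{either}\quad T_a=\tfrac12p_a^2\qquad\hbox{or}\quad T_a=\theta_a\,p_a .
$$
The expressions $Q_a$ and $\theta_a$ are respectively a quadratic and a linear form in $p_{m+1},\dots,p_n$, with coefficients depending only on $q^a$.
\end{prp}

In the second case, $q^a$ is called a \emph{null coordinate}. Notice that $\p_{m+1},\dots,\p_n$ are commuting Killing fields which preserve $V$.

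\subsection{Orthogonal coordinates}

We identify $E$ with its dual, so that $a\otimes b$ is also the endomorphism $c\mapsto\sp{b,c}a$, and we denote by $x$ the position vector. The next lemma is the first step of the classification of orthogonal separating coordinates in constant curvature \cite{RM,BKMsep}. We include a proof, by the method of L. Eisenhart \cite{Ei}, because we need the statement over $\C$.

\begin{lma}\label{alternative}
Let $n\geq2$, and let $q$ be orthogonal coordinates on an open subset of $E$ in which the zero potential separates. One of the following holds.
\begin{enumerate}
\item[(a)] There is an orthogonal decomposition $E=E_1\oplus E_2$ into non-zero subspaces such that $q$ consists of coordinates on $E_1$ and coordinates on $E_2$. Every potential which separates in $q$ is the sum of a potential on $E_1$ and a potential on $E_2$, which separate in these coordinates.
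\item[(b)] There are a self-adjoint endomorphism $A$, a vector $w$ and a scalar $\mu$, with $(w,\mu)\neq(0,0)$, such that the field of endomorphisms
$$
L=A+w\otimes x+x\otimes w+\mu\,x\otimes x
$$
is diagonal in the coordinates $q$ and is not scalar. For every potential $f$ which separates in $q$, the $1$-form $\omega_f:=(\tr L)\,df-L\,df$ is closed.
\end{enumerate}
\end{lma}

\begin{proof}
Let $i,j,k$ be distinct, and put $R_{ijk}:=a_{ij}a_{ik}-a_{ij}a_{jk}-a_{ik}a_{kj}$. The equations $D_{jk}\varphi^i=0$ and $D_{ij}\varphi^i=0$ read $\p_ka_{ij}=R_{ijk}$ and
\begin{equation}\label{two}
\p_ia_{ij}=-a_{ij}a_{ji}.
\end{equation}
With $h_i^2=g_{ii}$, flatness is expressed by the Lam\'e equations
\begin{gather}
\p_j\p_kh_i=\frac{\p_kh_j}{h_j}\,\p_jh_i+\frac{\p_jh_k}{h_k}\,\p_kh_i,\label{lame1}\\
\p_i\Bigl(\frac{\p_ih_k}{h_i}\Bigr)+\p_k\Bigl(\frac{\p_kh_i}{h_k}\Bigr)
+\sum_{l\neq i,k}\frac{\p_lh_i\,\p_lh_k}{h_l^2}=0.\label{lame2}
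\end{gather}
Since $a_{ij}=2\,\p_jh_i/h_i$, Equation (\ref{lame1}) says that $2\,\p_ka_{ij}=-R_{ijk}$. Therefore both sides vanish: $a_{ij}$ depends only on $q^i$ and $q^j$, and
\begin{equation}\label{three}
a_{ij}a_{ik}=a_{ij}a_{jk}+a_{ik}a_{kj}.
\end{equation}

We may assume that each $a_{ij}$ vanishes either identically or nowhere. Write $i\to j$ if $i=j$ or $a_{ij}\neq0$. By (\ref{three}), this relation is transitive, and if $i\to j$ and $i\to k$, then $j\to k$ or $k\to j$. Number the coordinates so that the index $1$ is maximal, in the sense that $1\to j$ implies $j\to1$. Put $J:=\{i\mid i\to1\}$. The two properties of the relation show that $a_{ij}=a_{ji}=0$ for $i\in J$ and $j\notin J$.

Suppose that $J\neq\{1,\dots,n\}$. Then the metric is the product of a metric in the $q^i$, $i\in J$, and a metric in the other coordinates. The two corresponding distributions are parallel, hence given by constant orthogonal subspaces $E_1$ and $E_2$. For $i\in J$ and $j\notin J$ we have $D_{ij}=\p_i\p_j$, and the other operators $D_{jk}$ are those of the two factors. This is case (a).

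From now on, $a_{i1}\neq0$ for all $i\neq1$. We claim that there are functions $\lambda_i(q^i)$ such that
\begin{equation}\label{first}
\lambda_1'=(\lambda_1-\lambda_i)\,a_{i1}\neq0\qquad\hbox{for all }i\neq1 .
\end{equation}

Assume first that $a_{1j}=0$ for all $j\neq1$. Then $g_{11}$ depends only on $q^1$, and we reparametrize $q^1$ so that $h_1=1$. By (\ref{two}), $a_{i1}$ depends only on $q^1$, and (\ref{lame2}) gives $\p_1^2h_i=0$. Hence $a_{i1}=2/(q^1-c_i)$ with $c_i\in\C$. For distinct $i,l\neq1$, Equation (\ref{three}) gives $a_{il}(a_{i1}-a_{l1})=0$, so that $a_{il}\neq0$ implies $c_i=c_l$. If we had $c_i\neq c_k$, then $a_{ik}$, $a_{ki}$ and the products $a_{il}a_{kl}$ with $l\neq1$ would all vanish, and (\ref{lame2}) would give $a_{i1}a_{k1}=0$, which is false. Thus all the $c_i$ have the same value $c$, and (\ref{first}) holds with $\lambda_1=(q^1-c)^2$ and $\lambda_i=0$ for $i\neq1$.

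Assume next that some $a_{1j}$, say $a_{12}$, is non-zero. By (\ref{two}), we have $a_{21}\,dq^1+a_{12}\,dq^2=d\psi$ for a function $\psi(q^1,q^2)$ such that $\p_1\p_2e^\psi=0$. Writing $e^\psi=\lambda_1(q^1)-\lambda_2(q^2)$, we get
$$
a_{21}=\frac{\lambda_1'}{\lambda_1-\lambda_2},\qquad
a_{12}=\frac{\lambda_2'}{\lambda_2-\lambda_1}.
$$
For $i\geq3$, we have $a_{i2}\neq0$ by transitivity, and (\ref{three}) gives $a_{12}/a_{i2}+a_{21}/a_{i1}=1$, that is,
$$
\lambda_1-\lambda_1'/a_{i1}=\lambda_2-\lambda_2'/a_{i2}.
$$
The left hand side depends only on $q^1,q^i$ and the right hand side only on $q^2,q^i$. Their common value is therefore a function $\lambda_i(q^i)$, which proves the claim.

We now show that
\begin{equation}\label{all}
\lambda_j'=(\lambda_j-\lambda_i)\,a_{ij}\qquad\hbox{for all }i\neq j .
\end{equation}
For $j=1$ this is (\ref{first}), so let $j\neq1$. Differentiating $a_{j1}=\lambda_1'/(\lambda_1-\lambda_j)$ with respect to $q^j$ and using (\ref{two}) gives (\ref{all}) for $i=1$. For $i\neq1$, Equation (\ref{three}) gives $a_{ij}(a_{i1}-a_{j1})=a_{i1}a_{1j}$, and we obtain (\ref{all}) by substituting the values of $a_{i1}$, $a_{j1}$ and $a_{1j}$.

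Let $L$ be the field of endomorphisms with $L\p_i=\lambda_i\p_i$, and put $\sigma:=\sum_i\lambda_i$. By (\ref{first}), $L$ is not scalar and $d\sigma\neq0$. By (\ref{all}),
$$
\p_j\bigl((\sigma-\lambda_k)\p_kf\bigr)-\p_k\bigl((\sigma-\lambda_j)\p_jf\bigr)
=(\lambda_j-\lambda_k)\,D_{jk}f ,
$$
so that $\omega_f$ is closed if $f$ separates.

It remains to find the form of $L$. We have $(\nabla_kL)^i_j=\delta^i_j\,\p_k\lambda_i+(\lambda_j-\lambda_i)\Gamma^i_{kj}$. For $i\neq j$, the only symbols $\Gamma^i_{kj}$ which can be non-zero are $\Gamma^i_{ij}=a_{ij}/2$ and $\Gamma^i_{jj}=-g_{jj}a_{ji}/(2g_{ii})$. Thus (\ref{all}) means that, for all $u\in E$,
$$
\p_uL=s\otimes u+u\otimes s,\qquad\hbox{where }s:=\tfrac12\nabla\sigma .
$$
The identity $\p_u\p_vL=\p_v\p_uL$ becomes $u\cdot\p_vs=v\cdot\p_us$ in the symmetric algebra of $E$. Since $n\geq2$, unique factorization gives $\p_us=\mu u$ for a function $\mu$. This function is constant, because $(\p_v\mu)u=(\p_u\mu)v$. Hence $s=\mu x+w$ with $(w,\mu)\neq(0,0)$, and integration gives the formula in (b).
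\end{proof}

\section{Superintegrable systems attached to a cubic form}\label{sec:cubic}

\subsection{Null cubic forms and their potentials}

A cubic form $F$ on $E$ defines a commutative product on $E$ by
$$
\sp{ab,c}=\p_a\p_b\p_cF .
$$
We have $\nabla F=\frac12x^2$ and $\sp{x,x^2}=6F$. The values of $\nabla F$ span the same subspace as the products $ab$, and $\sp{(ab)c,d}=\sp{ab,cd}$. Therefore $F$ is null if and only if the following equivalent identities hold:
\begin{equation}\label{null}
\sp{ab,cd}=0,\qquad (ab)c=0\qquad(a,b,c,d\in E).
\end{equation}
In dimension one, the only null cubic form is zero.

From now on, $F$ is null. The elements of $\V_F$ are the potentials
$$
V=\alpha V_F+\sp{b,x+\tfrac12x^2}+\gamma,\qquad \alpha,\gamma\in\C,\quad b\in E,
$$
and their gradients are
\begin{equation}\label{force}
\nabla V=\alpha\,(x+\tfrac12x^2)+(b+bx).
\end{equation}
Multiplication by $b$ is nilpotent, hence has trace zero. The value of $(V,dV,\Delta V)$ at the origin is therefore $(\gamma,b,n\alpha)$, and can be prescribed arbitrarily. The same then holds at a generic point.

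\begin{rem}\label{translate}
If $\alpha\neq0$, then (\ref{null}) and (\ref{force}) show that $V(x)-\alpha V_F(x+t)$ is constant for $t=b/\alpha-b^2/(2\alpha^2)$. The components of (\ref{LCeq}) of degrees $4$, $2$, $0$ in $p$ are homogeneous in $V$, so that separation is not affected by a non-zero factor. Our results on the separation of $V_F$ thus apply to every element of $\V_F$ with $\alpha\neq0$.
\end{rem}

\subsection{The quadratic integrals}

We write $a\odot b:=a\otimes b+b\otimes a$, and we view the momentum $p$ as an element of $E$. Define three polynomial maps with values in the symmetric tensors:
\begin{align*}
K&:=p\otimes p+\tfrac13\bigl(x\odot p^2-p\odot xp\bigr)
-\tfrac1{18}\bigl(x^2\odot p^2-xp\odot xp\bigr),\\
W&:=x\otimes x+\tfrac16\,x\odot x^2-\tfrac1{12}\,x^2\otimes x^2,\\
W_b&:=\bigl(x-\tfrac16x^2\bigr)\odot\bigl(b+\tfrac23bx\bigr).
\end{align*}

\begin{prp}\label{integrals}
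For $V\in\V_F$ as in \emph{(\ref{force})}, all components of $I:=K+\alpha W+W_b$ are integrals of $H=\frac12\sp{p,p}+V$. The span $\K_F$ of the components of $K$ and the space $\V_F$ form an abundant non-degenerate second order superintegrable system.
\end{prp}

\begin{proof}
The equations of motion are $\dot x=p$ and $\dot p=-\nabla V$. The derivative of $K$ with respect to $x$ in the direction $p$ is
$$
\tfrac13\bigl(p\odot p^2-p\odot p^2\bigr)-\tfrac1{18}\bigl(2\,xp\odot p^2-2\,p^2\odot xp\bigr)=0,
$$
so that the components of $K$ are Killing tensors. The derivative of $K$ with respect to $p$ in a direction $f$ is
$$
K'(f)=p\odot f+\tfrac13\bigl(2\,x\odot pf-f\odot xp-p\odot xf\bigr)
-\tfrac19\bigl(x^2\odot pf-xp\odot xf\bigr).
$$
Using (\ref{null}), we find
\begin{align*}
K'(x+\tfrac12x^2)&=p\odot x+\tfrac16\,p\odot x^2+\tfrac13\,x\odot xp-\tfrac16\,x^2\odot xp,\\
K'(b+bx)&=p\odot b+\tfrac23\bigl(p\odot bx+x\odot bp\bigr)-\tfrac13\,b\odot xp
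-\tfrac19\bigl(x^2\odot bp+2\,xp\odot bx\bigr).
\end{align*}
These are the derivatives of $W$ and of $W_b$ in the direction $p$. By (\ref{force}), it follows that $\dot I=0$.

At $x=0$ we have $K=p\otimes p$. The $n(n+1)/2$ components of $K$ are thus linearly independent at the origin, and hence at a generic point. The trace of $K$ is $\sp{p,p}$, so that $\K_F$ contains the metric.

Finally, let $\alpha\neq0$ and $b=0$. The terms of lowest degree of $I$ in $(x,p)$ are $p\otimes p+\alpha\,x\otimes x$. The image of this map is the variety of symmetric tensors of rank at most two, which has dimension $2n-1$. Some minor of size $2n-1$ of its Jacobian matrix is therefore non-zero, and it is the part of lowest degree of the corresponding minor for $I$. Hence $I$ has $2n-1$ functionally independent components for these values of the parameters, and consequently for generic $(\alpha,b)$.
\end{proof}

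\subsection{Separation in orthogonal coordinates}

We first examine case (b) of Lemma \ref{alternative}. Put $\ell:=\sp{w,x}$ and $\rho:=\sp{x,dx}$. If $f$ is homogeneous of degree $k$, then $\omega_f$ is the sum of three homogeneous forms of different degrees:
\begin{equation}\label{omega}
\omega_f=\mu\bigl(\sp{x,x}\,df-kf\rho\bigr)
+\bigl(2\ell\,df-kf\,d\ell-(\p_wf)\rho\bigr)
+\bigl((\tr A)\,df-A\,df\bigr).
\end{equation}

\begin{lma}\label{cube}
Let $F\neq0$ be a null cubic form and let $L$ be as in Lemma \ref{alternative}\,\emph{(b)}. If $\omega_{V_F}$ is closed, then $\mu=0$ and $F$ is a multiple of $\ell^3$.
\end{lma}

\begin{proof}
The form $\omega_{V_F}$ is polynomial, so that its homogeneous components are closed. Put $P:=\p_wF=\frac12\sp{w,x^2}$. We shall evaluate $2$-forms on the pair of vectors $(x,x^2)$, using Euler's formula and
$$
dF(x^2)=dP(x^2)=0,\qquad \rho(x^2)=6F,\qquad d\ell(x^2)=2P,
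$$
where the first equalities follow from (\ref{null}).

The component of $\omega_{V_F}$ with coefficients of degree four is $\mu(\sp{x,x}\,dF-3F\rho)$. Its differential is $5\mu\,\rho\wedge dF$, whose value on $(x,x^2)$ is $-90\mu F^2$. Hence $\mu=0$, and so $w\neq0$.

The component with coefficients of degree three is now $2\ell\,dF-3F\,d\ell-P\rho$. Since it is closed,
$$
5\,d\ell\wedge dF-dP\wedge\rho=0 .
$$
On $(x,x^2)$, this gives $-30PF-12PF=0$, so that $P=0$. We are left with $d\ell\wedge dF=0$, which means that $F$ is a multiple of $\ell^3$.
\end{proof}

\begin{prp}\label{criterion}
Let $F$ be a null cubic form. The potential $V_F$ separates in some orthogonal coordinates if and only if $F$ is a sum of $k\geq0$ cubes of linearly independent linear forms.
\end{prp}

\begin{proof}
Suppose that $V_F$ separates in orthogonal coordinates. We argue by induction on $n$. There is nothing to prove if $F=0$, which includes the case $n=1$. Otherwise, we apply Lemma \ref{alternative}. In case (b), Lemma \ref{cube} shows that $F$ is a cube. In case (a), we have $F=F_1+F_2$, where $F_i$ is a cubic form on $E_i$. The product of $E$ is the direct sum of the products defined by $F_1$ and $F_2$, so that these forms are null, and $V_{F_1}$ and $V_{F_2}$ separate in orthogonal coordinates. We conclude by the induction hypothesis.

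Conversely, suppose that $F=\ell_1^3+\cdots+\ell_k^3$ with independent $\ell_i$. The vectors $\nabla\ell_i$ span the same subspace as the values of $\nabla F$, and this subspace is totally isotropic. Hence $E$ is an orthogonal sum of $k$ hyperbolic planes, each containing one $\nabla\ell_i$, and of $n-2k$ lines. The Hamiltonian splits accordingly, and it suffices to treat a plane with metric $2\,dy\,dz$ and potential $yz+y^3$. In the coordinates $s,t$ defined by $y=s+t$ and $z=(s-t)^2$, we have
$$
2\,dy\,dz=4(s-t)(ds^2-dt^2),\qquad yz+y^3=\frac{2(s^4-t^4)}{s-t},
$$
so that the variables separate.
\end{proof}

\begin{cor}\label{systems}
The system $(\K_F,\V_F)$ is separable if and only if $F$ is a sum of cubes of linearly independent linear forms. For every $n\geq4$, there is a null cubic form for which it is not separable.
\end{cor}

\begin{proof}
Suppose that all $V\in\V_F$ separate in the same coordinates. At a generic point, $dV$ can be prescribed arbitrarily, so that (\ref{LCzero}) forces the coordinates to be orthogonal. Proposition \ref{criterion} then applies.

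Conversely, in the decomposition used in the previous proof, every element of $\V_F$ is a sum of functions on the summands. On each plane, this function is a linear combination of $yz+y^3$ and of
$$
z+3y^2=\frac{4(s^3-t^3)}{s-t},\qquad y=\frac{s^2-t^2}{s-t},\qquad 1=\frac{s-t}{s-t},
$$
and all these combinations separate in the coordinates $s,t$.

For $n\geq4$, choose linear coordinates with $\sp{x,x}=2x_1x_3+2x_2x_4+\sum_{i\geq5}x_i^2$. The form $F=x_1^2x_2$ is null. The first derivatives of a sum of $k$ cubes of independent linear forms span a space of dimension $k$, so that such an expression for $F$ would have $k=2$. This is impossible, because $\ell_1^3+\ell_2^3$ has no repeated factor.
\end{proof}

Together with Proposition \ref{integrals}, this proves Proposition \ref{intro1}.

\subsection{The case of dimension four}\label{par:four}

The Hamiltonian (\ref{example}) is $\frac12\sp{p,p}+V_F$, for
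$$
\sp{x,x}=2x_1x_3+2x_2x_4,\qquad F=x_1^2x_2 .
$$
The proof of Proposition \ref{integrals} provides its seven independent quadratic integrals. The potential $V_F$ is invariant under some Killing fields, so that non-orthogonal coordinates have to be excluded by a separate argument. This is the remaining part of Proposition \ref{intro2}.

\begin{prp}\label{dimfour}
The Hamiltonian \emph{(\ref{example})} separates in no coordinate system.
\end{prp}

\begin{proof}
We first determine the Killing fields $X=t+Sx$ which preserve $V_F$, where $t\in E$ and $S$ is skew-adjoint. The linear part of $X(V_F)$ is $\sp{t,x}$, so that $t=0$ and $X(F)=0$. With respect to the blocks $(x_1,x_2)$ and $(x_3,x_4)$, we have
$$
S=\begin{pmatrix}M&B\\ C&-M^T\end{pmatrix},
$$
where $B$ and $C$ are skew-symmetric. The equation $2x_1x_2\,X(x_1)+x_1^2\,X(x_2)=0$ gives $B=0$ and $M=\mathop{\rm diag}(\kappa,-2\kappa)$ with $\kappa\in\C$. Hence $X=\kappa X_0+\nu X_1$, where
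$$
X_0=x_1\p_{x_1}-2x_2\p_{x_2}-x_3\p_{x_3}+2x_4\p_{x_4},\qquad
X_1=x_2\p_{x_3}-x_1\p_{x_4}.
$$
Since $[X_0,X_1]=-X_1$, two commuting fields of this form are proportional.

Suppose that $H$ separates, and choose coordinates as in Proposition \ref{normalform}. By the above, $m\geq3$. If $m=4$, there is no null coordinate, because the metric is non-degenerate. The coordinates are then orthogonal, which contradicts Proposition \ref{criterion}. So $m=3$, and $X:=\p/\p q^4=\kappa X_0+\nu X_1$.

The forms $dq^1,dq^2,dq^3$ are a basis of the annihilator of $X$. Their Gram matrix is diagonal, and its zero diagonal entries correspond to the null coordinates. There is thus no null coordinate if $\sp{X,X}\neq0$, and there is exactly one if $\sp{X,X}=0$. We denote by $\xi$ the $1$-form $\sp{X,\cdot\,}$.

Suppose that $\kappa\neq0$. The coefficient of $x_1x_3$ in $\sp{X,X}$ is $-2\kappa^2$, so that there is no null coordinate. Then $H$ contains no term $p_ap_4$ with $a\leq3$, where the momenta are those of the coordinates $q$. Hence $\xi$ is proportional to $dq^4$, and $\xi\wedge d\xi=0$. On the other hand, $S$ has the eigenvalues $\pm\kappa,\pm2\kappa$, so that the constant $2$-form $d\xi$ is non-degenerate. In dimension four, this implies $\xi\wedge d\xi\neq0$ wherever $\xi\neq0$, a contradiction.

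Suppose now that $\kappa=0$. Then $\sp{X,X}=0$, and there is exactly one null coordinate, say $q^3$. Writing $\theta_3=\theta(q^3)p_4$, we get
$$
dq^3=\varphi^3\,\theta(q^3)\,\xi,\qquad
\xi=-\nu\,x_1^2\,du,\qquad\hbox{where }u:=x_2/x_1 .
$$
It follows that $q^3$ is a function of $u$, and that $\varphi^3$ is the product of $x_1^{-2}$ and a non-zero function of $u$.

Fix a generic value $u\neq0$, and consider the hyperplane $\Pi:\{x_2=ux_1\}$, on which $q^3$ is constant. The functions $y:=x_1$ and $z:=x_3+ux_4$ are coordinates on the local quotient of $\Pi$ by the flow of $X$, and so are $q^1,q^2$. The restrictions to $\Pi$ of the metric and of the potential are
$$
2\,dy\,dz=\frac{(dq^1)^2}{\varphi^1}+\frac{(dq^2)^2}{\varphi^2},\qquad
V_F|_\Pi=yz+uy^3 .
$$
By (\ref{multiplier}), the operator $D_{12}$ annihilates $\varphi^1,\varphi^2,\varphi^3$ and $V_F=\sum_a\varphi^aU_a$. It involves no derivative with respect to $q^3$, so that these equations can be restricted to $\Pi$. They say that, on the flat plane with metric $2\,dy\,dz$, the two potentials
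$$
yz+uy^3\qquad\hbox{and}\qquad f:=y^{-2}
$$
separate in the same orthogonal coordinates $q^1,q^2$.

We apply Lemma \ref{alternative} to this plane. Case (a) is impossible, since the non-zero null cubic form $uy^3$ would be a sum of null cubic forms on two lines. We are therefore in case (b). By Lemma \ref{cube}, $\mu=0$ and $\ell$ is a multiple of $y$, which means that $w$ is a multiple of the isotropic vector $\p_z=\nabla y$.

The form $\omega_f$ is closed as well. By (\ref{omega}) and homogeneity, so is $A\,df$. Writing $A\,dy=c_1\,dy+c_2\,dz$, we obtain $c_2f''(y)=0$, so that $c_2=0$ and $A\p_z=c_1\p_z$. Consequently
$$
L\p_z=c_1\p_z+\sp{x,\p_z}\,w+\sp{w,\p_z}\,x=c_1\p_z+y\,w
$$
is a multiple of $\p_z$. But $L$ is diagonal in the orthogonal coordinates $q^1,q^2$ and is not scalar. Its only eigendirections are the two coordinate directions, and they are not isotropic. This contradiction completes the proof.
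\end{proof}

\section{Final Remarks}

\begin{enumerate}
\item The examples are real. The form $x_1^2x_2$ is null on a real space of any signature $(r,s)$ with $r,s\geq2$, and (\ref{example}) has signature $(2,2)$. The proofs of non-separability apply to smooth real coordinates as well, if one allows the $h_i$ to be imaginary and normalizes $g_{11}$ to $\pm1$. A positive definite space has no non-zero real null cubic form, so that our method does not decide $(Q_2)$ for real potentials on Euclidean space.

\item Within our family, separability is exceptional. By (\ref{force}), the Hessian of $V\in\V_F$ is $\frac1n\Delta V$ times the identity, plus the multiplication by $\nabla V$. Hence $\V_F$ determines $F$. For $n=2e$, every cubic form in $e$ variables occurs as a null cubic form. For $e\geq3$, the systems $\V_F$ thus depend, up to isometry, on $\binom{e+2}{3}-e^2$ parameters, while only $e+1$ of them are separable.

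\item For $n>4$, Proposition \ref{criterion} settles orthogonal separation for the single potential $V_F$, and Corollary \ref{systems} settles arbitrary separation for the system $\V_F$. We have not determined for which $F$ the single potential $V_F$ separates in non-orthogonal coordinates.
\end{enumerate}

\end{document}
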